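# Unitary CCFM evolution of quark and gluon densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A CCFM evolution equation for gluons, valence quarks and sea quarks is constructed which is solved by unit-weight events and conserves momentum and flavour exactly. Its main ingredient is a non-Sudakov form factor for which the unitary Sudakov factor generates the gluon Regge trajectory. We prove that the equation reduces to leading-order Parton Branching evolution in the collinear and Sudakov regions. At small $x$ it reduces to the BFKL equation, with an $O(\alpha_s)$ error that is uniform in the soft-gluon resolution.

**METHOD SUMMARY**

*Keywords:* QCD, small $x$, CCFM, BFKL, transverse momentum dependent (TMD) parton densities, sum rules.

*Nature of physical problem:* To combine collinear, soft and small-$x$ evolution of all flavours in one probabilistic equation that obeys the sum rules.

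*Method of solution:* An angular-ordered Markov chain. The densities are read off when the chain crosses a given scale.

*Restrictions:* Leading-order splitting functions, leading small-$x$ logarithms and $n_f\le6$ massless flavours. All results are analytic.

## 1 Theoretical Input

### 1.1 CCFM evolution with unit weights

The CCFM equation [1] uses angular ordering to combine BFKL logarithms [2] with soft and collinear ones. The program uPDFevolv [3], building on [4], solves it by Monte Carlo and adds quarks. The sum rules are imposed there by normalising the densities at each scale, and fits start from a single parton species.

The Parton Branching (PB) method [5] obtains the momentum sum rule from unitarity, and has reached NNLO and NNLL accuracy [6]. It has no BFKL limit. The closest earlier result is [7], which extends momentum-conserving branching to off-shell splitting functions as a first step towards small $x$. It keeps the PB ordering and has no Regge form factor. Full angular ordering and non-Sudakov factors were added to PB in [8], with kernels that need not be positive. Markov chains ordered in rapidity were developed in [9]. Inclusive combinations of DGLAP and BFKL evolution also exist [10–12], some at higher logarithmic accuracy. They are not branching processes, and in [11,12] momentum conservation is restored by a subtraction.

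The equation given here has three properties which, to our knowledge, no earlier equation combines.

1. It has positive kernels, unit weights, and exact momentum and flavour sum rules (Proposition 1).
2. It reproduces leading-order PB evolution for all flavours, including the transverse momentum spectrum (Proposition 2).
3. It reproduces BFKL evolution of the gluon, and the sea quark density generated from it by the Catani–Hautmann kernel [13] (Proposition 3).

The leading-logarithmic equivalence of gluonic CCFM and BFKL evolution is known [1,14,15]. Proposition 3 establishes it for a unitary equation with quarks, non-singular terms and transverse recoil, and bounds the error.

Consider a branching $b\to a$ with momentum fraction $z$ and angular variable $\mathbf q$. The emitted parton has transverse momentum $\mathbf l$, the parent $\mathbf k'$ and the daughter $\mathbf k$. We write

$$
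\mathbf l=(1-z)\mathbf q,\qquad \mathbf k'=\mathbf k+\mathbf l,\qquad \epsilon(l)=2\bar\alpha_s(l^2)=\frac{2C_A}{\pi}\alpha_s(l^2). \tag{1}
$$

Emissions are resolved for $l>q_0>0$, and the evolution starts at $p_0\ge2q_0$. The coupling is positive and continuous, with $\epsilon=\sup_{l>q_0}\epsilon(l)<\infty$. Brackets $\langle\cdot\rangle$ denote the average over the azimuth of $\mathbf q$. We use $D=p\,\partial/\partial p$, $\ln_+=\max(\ln,0)$ and $r=C_F/C_A$. An integral is zero if its upper limit is below its lower limit.

The evolution equation is

$$
\begin{aligned}
x\mathcal A_a(x,\mathbf k,p)={}&\Theta(p-p_0)\,\Delta_a(p,p_0;k)\,x\mathcal A_{0,a}(x,\mathbf k)\\
&+\sum_b\int\frac{d^2q}{\pi q^2}\int_x^{1-q_0/q}dz\,\Theta(p-zq)\,\Delta_a(p,zq;k)\\
&\qquad\times\frac{\alpha_s(l^2)}{2\pi}P_{ab}\,\Delta_{ns}\,\frac xz\mathcal A_b\!\left(\frac xz,\mathbf k',q\right).
\end{aligned}\tag{2}
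$$

Its solution is understood as the Neumann series. The starting distributions are non-negative and carry total momentum one. With $w_{ab}=z(1-z)P_{ab}/(2C_A)$, the Sudakov form factor is fixed by unitarity, as in [5,7,9]:

$$
\begin{aligned}
\Delta_b(p,u;k')&=\exp\left[-\int_u^p\frac{dq}{q}\,\Gamma_b(k',q)\right],\\
\Gamma_b(k',q)&=\sum_a\int_0^{1-q_0/q}dz\,\frac{\epsilon(l)}{1-z}\langle w_{ab}\Delta_{ns}\rangle .
\end{aligned}\tag{3}
$$

The average in (3) is taken at fixed $\mathbf k'$. It remains to specify $P_{ab}$ and $\Delta_{ns}$.

#### 1.1.1 Gluon distribution

The gluon splitting function is

$$
P_{gg}=2C_A\left[\frac1z+\frac1{1-z}+\Theta(q-k')\,\big(z(1-z)-2\big)\right], \tag{4}
$$

so that $0<w_{gg}\le1$. The non-singular terms act only in the region $q>k'$.

To define $\Delta_{ns}$, take a Poisson distribution of points $(l_i,t_i)$ with density $\epsilon(l)\,dl\,dt/l$ on $q_0<l<k$, $t>0$. Set

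$$
E_k=\sum_i l_i\,e^{-t_i},\qquad h(k,p)=\operatorname{Prob}(E_k<p). \tag{5}
$$

A gluon emitted at $e^t$ times the present angle carries light-cone momentum $le^{-t}$, in units in which the evolving parton carries $p$. Thus $h$ is the probability that the parton could supply the momentum of all such gluons. For every channel we take

$$
\Delta_{ns}(z,q,k)=\frac{h(k,zq)}{h(k,q)}\le1 . \tag{6}
$$

For $k\le q_0$ one has $h=\Theta(p)$. In general, the Poisson formula gives

$$
\mathbb E\,e^{-sE_k}=\exp\left[-\int_{q_0}^k\frac{dl}{l}\,\epsilon(l)\int_0^l\frac{dy}{y}\,(1-e^{-sy})\right]. \tag{7}
$$

Differentiating in $s$ or in $k$ and inverting the Laplace transform gives, for $k>q_0$,

$$
Dh(k,p)=\int_{q_0}^k\frac{dl}{l}\,\epsilon(l)\,[h(k,p)-h(k,p-l)], \tag{8}
$$

$$
k\,\partial_kh(k,p)=-\epsilon(k)\int_0^k\frac{dl}{l}\,[h(k,p)-h(k,p-l)]. \tag{9}
$$

Equation (8) is of the type familiar from shot noise [16]. Let $\nu=\int_{q_0}^k\epsilon(l)\,dl/l$. Since $Dh\le\nu h$ and $h\to1$ at large $p$, we have $h>0$ for all $p>0$. For $p\le q_0$ the solution is $h\propto p^\nu$, and it is continued upwards by (8).

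If the sum in (5) is replaced by its largest term, (6) becomes the conventional form factor with a resolution cut,

$$
\exp\left[-\int_z^1\frac{dz'}{z'}\int_{q_0^2}^{k^2}\frac{dl^2}{l^2}\,\bar\alpha_s(l^2)\,\Theta(l-z'q)\right]. \tag{10}
$$

By (8), the exponents of (6) and (10) agree at first order in $\alpha_s$. The higher-order terms in (6) make the identity (31) below exact.

#### 1.1.2 Valence quarks

For a parent quark or antiquark we take

$$
P_{qq}=C_F\frac{1+z^2}{1-z},\qquad P_{gq}=n(k',q)\,C_F\frac{1+(1-z)^2}{z}, \tag{11}
$$

$$
n(k',q)=\frac{\int_0^{1-q_0/q}dz\,\epsilon(l)\,(1+z^2)\,\langle\Delta_{ns}\rangle}{\int_0^{1-q_0/q}dz\,\epsilon(l)\,[1+(1-z)^2]\,\langle\Delta_{ns}\rangle}\in\left[\tfrac12,2\right]. \tag{12}
$$

A non-Sudakov factor in the quark kernel already appears in Appendix B of the second paper in [1]. The factor $n$ makes the integrals of $zP_{gq}$ and $(1-z)P_{qq}$ equal. Hence

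$$
\Gamma_q(k',q)=\int_0^{1-q_0/q}dz\,\frac{\alpha_s(l^2)}{\pi}P_{qq}\langle\Delta_{ns}\rangle , \tag{13}
$$

and one Sudakov factor serves for both momentum and quark number.

#### 1.1.3 Sea quarks

For $g\to q\bar q$ we use the azimuthally averaged off-shell kernel of [13]. Its momentum variable is $\mathbf k-z\mathbf k'=(1-z)\mathbf v$, with $\mathbf v=\mathbf k'-\mathbf q$. Including the change of measure to $d^2q/q^2$, it reads

$$
P_{qg}=T_R\,\frac{q^2}{v^2}\left[\frac{(1-z)v^2}{(1-z)v^2+zk'^2}\right]^2\left[z^2+(1-z)^2+4z^2\frac{k'^2}{v^2}\right] \tag{14}
$$

for each quark and antiquark flavour, with $T_R=1/2$. From $4z(1-z)\le1$ and

$$
(1-z)v^2+zk'^2=k^2+z(1-z)q^2
$$

we obtain

$$
w_{qg}\le\frac1{12}\,\frac{z\,l^2}{k^2+z(1-z)q^2}\le\frac{1-z}{12}. \tag{15}
$$

Equation (11) gives $w_{qq}\le rz$ and $w_{gq}\le1-z$. Therefore, for every parent $b$,

$$
\sum_aw_{ab}\,\Delta_{ns}\le2 . \tag{16}
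$$

#### 1.1.4 Monte Carlo solution of the evolution equation

Define a Markov chain with state $(b,x,\mathbf k,p)$. It starts at $p=p_0$, with the other variables drawn from $x\mathcal A_{0,b}$. Its time is the logarithm of the angle, $\eta=\ln(p/x)$, so that $p$ grows as $e^\eta$ between branchings. At $p=q$ the chain branches with probability

$$
\epsilon(l)\,w_{ab}\,\Delta_{ns}\,\Theta(l-q_0)\,\frac{dz}{1-z}\,d\eta, \tag{17}
$$

taken with respect to the normalised azimuthal measure. It then moves to $(a,zx,\mathbf k-\mathbf l,zq)$.

By (3), $\Delta_b$ is the probability of no branching. The $N$-th term of the Neumann series of (2) is a product of $N$ factors (17) and $N+1$ such probabilities. It is therefore the probability density for the chain to cross the level $p$ upwards after exactly $N$ branchings.

Since $p$ drops at each branching, a level can be crossed several times. The CCFM density $x\mathcal A$ counts all upward crossings, which is why its momentum integral at fixed $p$ is not one.

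Let $\mathcal A^\mu$ solve (2) with the further restriction $q<\mu$, so that $\mathcal A^\infty=\mathcal A$. The density

$$
\mathcal F_a(x,\mathbf k,\mu)=\mathcal A^\mu_a(x,\mathbf k,\mu)
$$

counts only the first crossing of $\mu$. It contains all angular-ordered chains with no branching harder than $\mu$. Both densities are obtained from the same events, and every entry has weight one.

#### 1.1.5 Normalisation of gluon and quark distributions

**Proposition 1.** *Assume that the starting valence densities are absolutely integrable. For any bounded coupling, any $\mu>p_0$ and each flavour $i$,*

$$
\begin{aligned}
\sum_a\int dx\,d^2k\;x\mathcal F_a(x,\mathbf k,\mu)&=\sum_a\int dx\,d^2k\;x\mathcal A_{0,a},\\
\int dx\,d^2k\;(\mathcal F_i-\mathcal F_{\bar i})(x,\mathbf k,\mu)&=\int dx\,d^2k\;(\mathcal A_{0,i}-\mathcal A_{0,\bar i}).
\end{aligned}\tag{18}
$$

*The same identities hold for $\mathcal A_a(x,\mathbf k,x\xi)$ at each fixed angle $\xi$, with the right-hand sides restricted to $x>p_0/\xi$.*

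*Proof.* For $p<\mu$ the branching rate is at most $2\epsilon\ln(\mu/q_0)$, and it vanishes for $p<q_0$. From any state, the chain thus reaches $\mu$ without another branching with probability at least $\exp[-2\epsilon\ln^2(\mu/q_0)]$. The first crossing therefore occurs with probability one. This is the momentum sum rule.

In the difference $\mathcal F_i-\mathcal F_{\bar i}$ the gluon contribution cancels term by term. What remains, taken without the weight $x$, is the Neumann series of a chain with rates $(\alpha_s/\pi)P_{qq}\Delta_{ns}\,dz$. By (13) its total rate is $\Gamma_q$. This chain also conserves probability and reaches $\mu$, which gives the flavour sum rule.

At $p=x\xi$ the series gives the distribution at time $\eta=\ln\xi$ of those chains which have started by then. These are the chains with initial $x>p_0/\xi$. Rates are bounded on finite time intervals, so no probability is lost. ∎

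### 1.2 Bounds on the form factor

Both limits of the equation rely on one estimate. Write $J(k,p)=D\ln h(k,p)$.

**Lemma.** *For $\epsilon<1/6$,*

$$
0\le J\le3\epsilon\ln(1+k/p),\qquad 0\le-k\,\partial_k\ln h\le3\epsilon\ln(1+k/p). \tag{19}
$$

*Proof.* We may take $k>q_0$. By (8) and (9), both quantities lie between zero and

$$
I=\epsilon\int_0^k\frac{dl}{l}\left[1-\frac{h(k,p-l)}{h(k,p)}\right].
$$

For $p\le q_0$ the bound on $J=\nu$ holds strictly. Suppose it holds up to $p$. For $l<p/2$ the bracket is at most

$$
\int_{p-l}^p\frac{du}{u}\,J(k,u)\le12\epsilon\,\frac lp\,\ln(1+k/p).
$$

The range $l>p/2$ contributes at most $\epsilon\ln_+(2k/p)\le2\epsilon\ln(1+k/p)$ to $I$. Hence

$$
I\le\epsilon(2+6\epsilon)\ln(1+k/p)<3\epsilon\ln(1+k/p).
$$

Since $J$ is continuous, its bound cannot fail at any $p$. The bound on $I$ then holds for all $p$. ∎

We integrate (19) using $\ln(1+y)\le\sqrt y$. The inequality $k+|\mathbf k\pm\mathbf l|\ge\max(k,l)$ gives

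$$
\left|\ln\frac{h(|\mathbf k\pm\mathbf l|,p)}{h(k,p)}\right|\le\frac{6\epsilon\,l}{\sqrt{p\,\max(k,l)}}, \tag{20}
$$

and $k\le k'+q$ gives

$$
1-\Delta_{ns}\le6\epsilon\sqrt{1+k'/q}\;(z^{-1/2}-1). \tag{21}
$$

From now on $\epsilon\le1/12$. The letter $C$ denotes constants independent of $\epsilon$ and $q_0$.

### 1.3 Collinear and Sudakov limit

The leading-order PB density $\mathcal A^{PB}$, with coupling $\alpha_s(l^2)$ and resolution $l>q_0$ [5], is generated by a simpler chain. In it, $w_{ab}\Delta_{ns}$ is replaced by the collinear value $w^0_{ab}$, and $p$ is left unchanged at a branching. For $j\ge0$ define

$$
\hat{\mathcal F}_a(j,\mathbf b_t,\mu)=\int dx\,d^2k\;x^{j+1}e^{i\mathbf b_t\cdot\mathbf k}\,\mathcal F_a(x,\mathbf k,\mu),
$$

and likewise for the other densities.

**Proposition 2.** *Assume $|d\ln\alpha_s/d\ln l|\le\epsilon$, as holds for one-loop running. Assume also that $\sqrt{k/p_0}$ has a finite mean in the starting distribution. Then*

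$$
\big|\hat{\mathcal F}_a-\hat{\mathcal A}^{PB}_a\big|\le C\epsilon\left[1+\epsilon\ln\frac{\mu}{p_0}+\epsilon\ln_+^2(b_t\mu)\right], \tag{22}
$$

*where $C$ depends only on $j$ and that mean. The same holds for $\mathcal A$ in place of $\mathcal F$.*

The difference is thus $O(\alpha_s)$ when $\alpha_s\ln(\mu/p_0)$ and $\alpha_s\ln_+^2(b_t\mu)$ are of order one. At $b_t=0$ this is the leading-order DGLAP limit.

*Proof.* Start the PB chain with flavour $b$, $x=1$ and $\mathbf k=0$ at a scale $p\le\mu$. Let $u_b(p)$ be the mean of $x^je^{i\mathbf b_t\cdot\mathbf k}$ at the scale $\mu$, counting only final flavour $a$. Then $|u_b|\le1$, and

$$
Du_b=-\sum_c\int_0^{1-q_0/p}dz\,\frac{\epsilon(l)\,w^0_{cb}}{1-z}\,\big[z^j\langle e^{-i\mathbf b_t\cdot\mathbf l}\rangle u_c-u_b\big]. \tag{23}
$$

The off-diagonal $w^0_{cb}$ are $O(1-z)$. For $c=b$ the bracket is bounded by $\min[2,\,C(1-z)(1+b_tp)]$. Hence $|Du_b|\le C\epsilon(1+\ln_+b_tp)$.

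We next compare the rates in a state with momentum $k$ and scale $p$. Put $y=(k+q_0)/p$ and $\Psi=\sqrt{1+y}-1$. We claim that

$$
\sum_c\int_0^{1-q_0/p}\frac{dz}{1-z}\,\big\langle|w_{cb}\Delta_{ns}-w^0_{cb}|\big\rangle\le C(\epsilon+\Psi). \tag{24}
$$

By (21), setting $\Delta_{ns}=1$ costs at most $C\epsilon(1+\Psi)$. Since $|w_{cb}-w^0_{cb}|\le C(1-z)$, only $y<1/2$ needs further attention. There the diagonal kernels are collinear, and the other two are bounded as follows.

- The ratio $\epsilon(l)/\epsilon(p)$ lies between $(1-z)^{\pm\epsilon}$. Equations (12) and (21) then give $n=1+O(\epsilon+y)$.
- The kernel (14) differs from its collinear value by at most $C[y+\min(1,y^2/(1-z))]$. The $z$ integral of this is $O(y)$.

This proves (24).

Apply the generator $\mathcal G$ of our chain to $\Phi=x^je^{i\mathbf b_t\cdot\mathbf k}u_b(p)$. By (23), the result would vanish for collinear rates and no drop in $p$. The drop changes $u_c$ by at most $C\epsilon(1+\ln_+b_tp)\ln(1/z)$, which is integrable against $2\epsilon\,dz/(1-z)$.

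Let $\tau$ be the time from the start to the first crossing of $\mu$. Dynkin's formula [17], $\mathbb E\,\Phi_\tau-\mathbb E\,\Phi_0=\mathbb E\int_0^\tau\mathcal G\Phi\,d\eta$, gives

$$
\big|\hat{\mathcal F}_a-\hat{\mathcal A}^{PB}_a\big|\le C\epsilon\;\mathbb E\int_0^\tau d\eta\,\big[\epsilon+\Psi+\epsilon\ln_+b_tp\big]. \tag{25}
$$

We bound the three terms in turn. Each estimate is first made up to a finite time, which is then sent to infinity. We write $\zeta_2=\pi^2/6$.

First, (16) gives $\mathcal G\ln p\ge1-2\zeta_2\epsilon\ge1/2$. Hence $\mathbb E\tau\le2\ln(\mu/p_0)$.

Second, $D\Psi\le-\Psi/2$, and a branching multiplies $1+y$ by at most $1/z$. Therefore

$$
\mathcal G\Psi\le-\tfrac12\Psi+4\epsilon\ln2\,(1+\Psi)\le-\tfrac14\Psi+3\epsilon .
$$

It follows that $\mathbb E\int_0^\tau\Psi\,d\eta\le4\,\mathbb E\Psi_0+12\epsilon\,\mathbb E\tau$.

Third, let $N(p)$ be the mean number of upward crossings of $p$. This is also the mean time spent per unit of $\ln p$. Each crossing after the first requires a drop across $p$, so

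$$
N(p)\le1+2\epsilon\int_p^\infty\frac{dq}{q}\,N(q)\ln\frac1{1-p/q}\le1+2\zeta_2\epsilon\,\sup N .
$$

Up to a finite time $\sup N$ is finite, so $N\le(1-2\zeta_2\epsilon)^{-1}\le2$. Hence $\mathbb E\int_0^\tau\ln_+(b_tp)\,d\eta\le\ln^2_+(b_t\mu)$.

These three bounds turn (25) into (22). Finally, $\mathcal A-\mathcal F$ is non-negative and carries momentum $N(\mu)-1=O(\epsilon)$, which gives the statement for $\mathcal A$. ∎

### 1.4 Small-$x$ limit

In this subsection the coupling is fixed, $\epsilon=2\bar\alpha_s$, and the units are such that $p_0=1$. Fix $\mu\in(1,\infty]$ and define

$$
G_a(\mathbf k,p)=\int_0^1dx\,x^\omega\,\mathcal A^\mu_a(x,\mathbf k,p),\qquad\omega=\lambda\bar\alpha_s .
$$

This covers $\mathcal A$ for $\mu=\infty$ and $\mathcal F$ for $p=\mu$. The leading logarithms are obtained as $\bar\alpha_s\to0$ at fixed $\lambda$.

We assume that the starting moments obey $|G_{0,b}|+|\nabla G_{0,b}|\le Ce^{-k}$. After an overall factor is divided out, this holds for the Gaussian ansatz of [3] whenever its moments exist.

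With $L=\ln_+(k/q_0)$, the BFKL kernel is

$$
(Kf)(\mathbf k)=\int_{q_0<l<\mu}\frac{d^2l}{\pi l^2}\,f(\mathbf k+\mathbf l)-2L\,f(\mathbf k). \tag{26}
$$

For $\mu=\infty$ this is the usual kernel with resolution $q_0$. For finite $\mu$, emissions harder than $\mu$ are vetoed. Let $f$ be the solution, by iteration of the real term, of

$$
\omega f=\bar\alpha_sKf+\bar\alpha_s\sigma,\qquad
\sigma(\mathbf k)=\sum_b\int_{1<l<\mu}\frac{d^2l}{\pi l^2}\,c_b(l)\,G_{0,b}(\mathbf k+\mathbf l). \tag{27}
$$

Here $c_g=1$ and $c_q=r\,n_0(l)$, where $n_0$ is (12) evaluated with $\Delta_{ns}=1$:

$$
n_0(l)=\frac{3+z_M^2}{6-3z_M+z_M^2}=1+O(q_0/l),\qquad z_M=1-q_0/l .
$$

Let $G_i^{sea}$ be the part of $G_i$ that comes from chains containing a $g\to q\bar q$ splitting.

**Proposition 3.** *Fix $\lambda>4\ln2$, and let $k$ and $p\le\mu$ range over a compact subset of $(0,\infty)$. For sufficiently small $\alpha_s$, and uniformly in $0<q_0\le1/2$,*

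$$
G_a=G_a^{LL}+O(\alpha_s),\qquad G^{LL}_a(\mathbf k,p)=\Theta(p-1)\,G_{0,a}(\mathbf k)+\delta_{ag}f(\mathbf k), \tag{28}
$$

$$
\begin{aligned}
G^{sea}_i={}&\frac{\alpha_s}{2\pi}\int_{q<\mu}\frac{d^2q}{\pi q^2}\int_0^{1-q_0/q}dz\,\Theta(p-zq)\,P_{qg}\,G^{LL}_g(\mathbf k',q)\\
&+O\big(\alpha_s^2(1+L)\big).
\end{aligned}\tag{29}
$$

The range $\lambda>4\ln2$ is the whole real axis to the right of the BFKL singularity. Because (28) is uniform in $q_0$, it holds however many soft gluons are resolved.

The proof occupies the rest of this subsection. We remove $\Delta_{ns}$ by a change of variable, construct a majorant, and compare the solution with a trial function.

#### 1.4.1 The Regge trajectory

In (2) change variables from $(z,q)$ to $(u,l)$, with $u=zq$. Then

$$
\frac{dz}{z(1-z)}\,\frac{dq}{q}=\frac{du}{u}\,\frac{dl}{l}.
$$

Substitute $G_a=p^\omega h(k,p)\,g_a$, which is a transformation of Doob type. The equation becomes $\mathcal Lg=\delta(\ln p)\,\varphi$, with $\varphi_a=G_{0,a}/h(k,1)$ and

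$$
(\mathcal Lg)_a=(D+\omega+V_a)\,g_a-\epsilon\sum_b\int_{q_0}^{\mu-p}\frac{dl}{l}\,\big\langle m\,w_{ab}\,g_b(\mathbf k',q)\big\rangle . \tag{30}
$$

Here

$$
q=p+l,\qquad z=\frac pq,\qquad m=\frac{h(k',q)}{h(k,q)},\qquad V_a=J(k,p)+\Gamma_a(k,p).
$$

Let $\Gamma^0$ be the gluon branching rate without recoil, quarks or non-singular terms:

$$
\Gamma^0=\epsilon\int_{q_0}^p\frac{dl}{l}\,\frac{h(k,p-l)}{h(k,p)} .
$$

Equation (8) gives the central identity

$$
J+\Gamma^0=\epsilon L+\epsilon\int_{\max(k,q_0)}^{p}\frac{dl}{l}\,\frac{h(k,p-l)}{h(k,p)} . \tag{31}
$$

For $p<k$ the right-hand side is exactly the Regge exponent $\bar\alpha_s\ln_+(k^2/q_0^2)$. In general the last term lies between zero and $\epsilon\ln_+(p/k)$.

Equation (31) is an exact, unitary counterpart of the regrouping of virtual corrections in [1,14,15]. Form factors with energy recoil are also proposed in [15].

By (20), recoil changes $\Gamma^0$ by at most

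$$
12\epsilon^2\int_0^p\frac{dl}{\sqrt{(p-l)\max(k,l)}}\le C\epsilon^2\min(1,\rho),\qquad\rho=\sqrt{p/k}.
$$

The non-singular terms in (4) change $\Gamma_g$ by at most $C\epsilon\,\Theta(p-k)$. By (15), quark production adds at most $C\epsilon\min(1,p^2/k^2)$. For a parent quark, $w_{qq}+w_{gq}=r+O(1-z)$, so $\Gamma_q=r\Gamma^0+O(\epsilon)$. With (19) we obtain

$$
\begin{aligned}
-C\epsilon\min(1,\rho)&\le V_g-\epsilon L\le C\epsilon\rho,\\
-C\epsilon&\le V_q-r\epsilon L\le C\epsilon\,(1+|\ln\rho|).
\end{aligned}\tag{32}
$$

For the real term, (20), (15) and $k^2+pl\ge2k\sqrt{pl}$ give

$$
|m-1|\le C\epsilon\min\big(1,\sqrt{l/k}\,\big),\qquad w_{qg}\le\sqrt z\;\frac lk . \tag{33}
$$

#### 1.4.2 A majorant

Let $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. For $0<t<s<2$ and $0\le\vartheta\le1$,

$$
\int_{q_0}^\infty\frac{dl}{l}\,\langle k'^{-s}\rangle\le\big[L+\tfrac12\chi(s/2)\big]\,k^{-s}, \tag{34}
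$$

$$
\int_0^\infty\frac{dl}{l}\,l^t\,\langle k'^{-s}\rangle=Ck^{t-s}, \tag{35}
$$

$$
\int_0^\infty\frac{dl}{l}\,\vartheta(l)\,\langle k'^{-s}\rangle\le Ck^{-s}\left[1+\int_0^k\frac{dl}{l}\,\vartheta(l)\right]. \tag{36}
$$

The difference between the two sides of (34) tends to zero as $q_0\to0$. This is the BFKL eigenvalue equation [2]. The inequality follows for $q_0\le k$ because $k^{-s}$ is subharmonic, so that $\langle k'^{-s}\rangle\ge k^{-s}$ for $l<k$. For $q_0>k$, lower the integration limit to $k$. Equation (35) follows by scaling, and (36) by splitting the integral at $l=k/2$.

Define

$$
\beta(p)=\sqrt p+\sum_{P=1,\,\mu}\Big(\sqrt P-\sqrt{\max(P-p,0)}\Big),\qquad B=k^{-3/2}\beta(p),
$$

where the term $P=\mu$ is omitted if $\mu=\infty$. Then

$$
\sqrt p\le\beta\le3\sqrt p,\qquad\beta(p+l)\le\beta(p)+3\sqrt l,
$$

$$
D\beta=\frac{\sqrt p}2+\sum_{P>p}\frac{p}{2\sqrt{P-p}}\ge\frac\beta6 .
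$$

Set $W_a=M\delta_{ag}/k+B$. We claim that, for a large constant $M$ and small $\epsilon$,

$$
(\mathcal LW)_a\ge\epsilon\,\frac{\delta_{ag}}{k}+\frac12DB . \tag{37}
$$

Consider first the gluon component. Since $\chi(1/2)=4\ln2$ and $\rho/k\le B$, equations (32)–(34) and (36) show that the term $M/k$ contributes at least

$$
\frac Mk\big[\bar\alpha_s(\lambda-4\ln2)-C\epsilon^2\big]-C\epsilon MB .
$$

By (33)–(36), the real $g\to g$ term acting on $B$ is at most $\epsilon(L+C)B+C\epsilon/k$. The $q\to g$ term is at most $C\epsilon/k$, because $(1-z)\beta(q)\le3\sqrt l$. The part $\epsilon LB$ cancels against $V_gB$. So $B$ contributes at least $DB-C\epsilon B-C\epsilon/k$.

In the quark component we use

$$
z\beta(q)\le\beta(p)+3\sqrt{p\,z(1-z)},\qquad\int_0^\infty\frac{dl}{l}\sqrt{z(1-z)}=\pi .
$$

The real $q\to q$ term is then at most $\epsilon(rL+C)B$, and $r\epsilon LB$ cancels against $V_qB$. For $g\to q$ we use (33) and (35), with $\sqrt z\le\sqrt{p/l}$ and $\sqrt z\,\beta(q)\le3\sqrt p$. This term is at most $C\epsilon(M+1)B$. Hence

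$$
(\mathcal LW)_q\ge DB-C\epsilon(M+1)B .
$$

The constants do not depend on $M$. Choosing first $M(\lambda-4\ln2)$ large and then $\epsilon$ small gives (37).

#### 1.4.3 The trial function

We need bounds on $f$ and $\varphi$. The source satisfies $\sigma\le C\min(1,k^{-2})$. By (34), a multiple of $k^{-s}$ dominates every iterate of (27) whenever $\chi(s/2)<\lambda$. Thus $0\le f\le Ck^{-s}$ for $s$ in a neighbourhood of $1$.

For finite $\mu$ we also have $f\le Ck^{-3/2}$. Indeed, for $k>\mu$,

$$
Kk^{-3/2}\le\big[\chi(3/4)-2\ln(k/\mu)\big]\,k^{-3/2}.
$$

The right-hand side is negative beyond some $k_*$. A multiple of $\min(k^{-1},\sqrt{k_*}\,k^{-3/2})$ therefore dominates the iterates.

By (19), $|\partial_k\ln h(k,1)|\le3\epsilon$. Hence

$$
|\varphi|+|\nabla\varphi|\le Ce^{-k/2},\qquad|\varphi-G_0|\le C\epsilon\,e^{-k/2}.
$$

Take the trial function $g^0_a=\delta_{ag}f+\Theta(p-1)\varphi_a$, with residual $R=\mathcal Lg^0-\delta(\ln p)\varphi$. We show that

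$$
|R_a|\le C\epsilon\left(\epsilon\,\frac{\delta_{ag}}k+DB\right)\le C\epsilon\,(\mathcal LW)_a . \tag{38}
$$

In (a)–(c) the upper limit $\mu-p$ in (30) is replaced by $\mu$. The difference is treated in (d).

**(a) Terms containing $f$.** By (27), their gluon component is

$$
\bar\alpha_s\sigma+(V_g-\epsilon L)f+\epsilon\int\frac{dl}l\,\big\langle(1-m\,w_{gg})f(\mathbf k')\big\rangle .
$$

The second term is $O(\epsilon B)$ by (32). In the third, the deviation of $m$ from one gives $O(\epsilon^2/k)$. The remainder is $O(\epsilon B)$ by (36), since

$$
1-w_{gg}\le2z(1-z)\,\Theta(q-k')\le2(1-z)\sqrt{zp/k'} .
$$

The quark component is $O(\epsilon B)$, as in Section 1.4.2. Only $\bar\alpha_s\sigma$ is left.

**(b) The region $p>1$.** Here $\bar\alpha_s\sigma=O(\epsilon B)$. Put $r_g=1$ and $r_q=r$. In the terms containing $\varphi$, replace $\omega+V_a$ by $r_a\epsilon L$, and $m\,w_{ab}$ by $r_a\delta_{ab}$. The error is $O(\epsilon B)$, by (32), (33), (36) and

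$$
|w_{ab}-r_a\delta_{ab}|\le C(1-z)\le C\min(1,l).
$$

The result of the replacement is $-r_a\bar\alpha_sK\varphi_a$, where

$$
\tfrac12K\varphi=\int_{q_0}^1\frac{dl}l\,\langle\varphi(\mathbf k')-\varphi(\mathbf k)\rangle+\int_1^\mu\frac{dl}l\,\langle\varphi(\mathbf k')\rangle-\varphi(\mathbf k)\ln\max(k,q_0).
$$

Each term is $O(k^{-3/2})$, uniformly in $q_0$. So this contribution is also $O(\epsilon B)$.

**(c) The region $p<1$.** Now $\varphi$ enters only through the real term with $l>1-p$. Consider first $l>1$, where $z\le\sqrt p$. The $g\to q$ term is $O(\epsilon B)$ as before. In the other channels, (12) and (21) give

$$
|w_{ab}-\delta_{ag}c_b(l)|\le Cz+C\epsilon\,\delta_{ag}\sqrt{1+k'} .
$$

We may therefore replace $m\,w_{ab}\varphi_b$ by $\delta_{ag}c_bG_{0,b}$, with error $O(\epsilon B+\epsilon^2\delta_{ag}/k)$. The result cancels the term $\bar\alpha_s\sigma$ left over from (a).

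The range $1-p<l<1$ contributes at most

$$
C\epsilon\,e^{-k/2}\ln\frac1{1-p}\le C\epsilon\,k^{-3/2}\frac p{\sqrt{1-p}}\le C\epsilon\,DB .
$$

**(d) The range $\mu-p<l<\mu$, for finite $\mu$.** Here $m\,w_{ab}\,g^0_b\le Ck'^{-3/2}$, and

$$
\langle k'^{-3/2}\rangle\le Ck^{-3/2}\big(1+|\ln(l/k)|^{-1/2}\big).
$$

The range has length $\ell=\ln[\mu/(\mu-p)]$ in $\ln l$. It contributes at most $C\epsilon k^{-3/2}(\ell+\sqrt\ell)\le C\epsilon\,DB$. This completes the proof of (38).

#### 1.4.4 Comparison with the exact solution

Define the positive operator

$$
(UF)_a(\mathbf k,p)=\int_0^p\frac{du}u\,\exp\left[-\int_u^p\frac{dq}q\,\big(\omega+V_a(k,q)\big)\right]F_a(\mathbf k,u).
$$

Let $T$ be the real-emission operator in (30) followed by $U$, and put $g^{in}=U[\delta(\ln p)\varphi]$. The Neumann series is $g=\sum_NT^Ng^{in}$.

Both $W$ and $g^0$ stay bounded as $p\to0$, and $\omega>0$. Each of them therefore satisfies $F=TF+U\mathcal LF$. Iterating gives

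$$
\sum_{N\ge0}T^NU\mathcal LW\le W,\qquad g^0=\sum_{N<N_0}T^N(g^{in}+UR)+T^{N_0}g^0 .
$$

With (38), this shows that the series for $g$ converges and that $g\le g^0+C\epsilon W$.

To remove the term $T^{N_0}g^0$, note that $g^0=g^{in}+U(\omega+V)g^0$. Equation (32) and the bound $f\le Ck^{-s}$, for $s=1$ and for some $s>1$, give $(\omega+V)g^0\le C'\mathcal LW$. The constant $C'$ may depend on $q_0$ and $\epsilon$. Thus $\sum_NT^Ng^0\le g+C'W<\infty$, and $T^{N_0}g^0\to0$. We conclude that

$$
|g-g^0|\le C\epsilon\,W . \tag{39}
$$

By (19), $p^\omega h(k,p)=1+O(\epsilon)$ on compact sets. This proves (28).

The sea part $g^{sea}$ solves the quark component of (30), with the $g\to q$ term

$$
X=\epsilon\int_{q_0}^{\mu-p}\frac{dl}l\,\langle m\,w_{qg}\,g_g\rangle
$$

as its only source. Since $g_g\le CW_g$, we have $X\le C\epsilon B$. The function $B$ is a majorant for the $q\to q$ evolution by Section 1.4.2, so $g^{sea}\le C\epsilon B$. Inserting this bound in the equation gives

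$$
|Dg^{sea}-X|\le C\epsilon^2\,(1+L+|\ln\rho|)\,B .
$$

By (39), replacing $m\,g_g$ by $G^{LL}_g$ changes $X$ by $O(\epsilon^2B)$. Both errors are integrable in $dp/p$ down to $p=0$. Integrating and returning to the variables $(z,q)$ gives (29). ∎

### 1.5 Computational techniques: kernel grid

The rates (17) do not depend on $x$. Let the starting distributions be $\mathcal A_{0,b}(x)$ times a fixed transverse shape. Let $x\mathcal K_{ab}$ be the first-crossing distribution of a chain started with flavour $b$ at $x=1$ and with that shape. Then

$$
x\mathcal F_a(x,\mathbf k,\mu)=\sum_b\int_x^1dx'\,\mathcal A_{0,b}(x')\,\frac x{x'}\,\mathcal K_{ab}\!\left(\frac x{x'},\mathbf k,\mu\right).
$$

The same formula, with all crossings counted, gives $\mathcal A$.

The flavour-matrix convolution used for PB densities [5,6] thus carries over to CCFM evolution. By flavour symmetry, one gluon run and one quark run determine the whole matrix. Gluons, sea quarks and valence quarks can all be present at $p_0$. A fit that imposes the sum rules there needs no normalisation at other scales.

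### 1.6 Range of application

Proposition 1 holds at physical values of the coupling. Propositions 2 and 3 are weak-coupling statements, and Proposition 3 is for fixed coupling. The terms of (2) beyond these limits are a choice compatible with the sum rules, and are not derived from QCD amplitudes.

No consistency constraint is imposed, and next-to-leading BFKL accuracy is not claimed. Where small-$x$ logarithms are negligible, the calculations of [6] have higher perturbative accuracy. A numerical implementation and a fit to data have not been carried out.

## 2 Description of the algorithm

### 2.1 Tables

Two tables in two variables are needed: $h$ from (8) and $n$ from (12). Only ratios of $h$ at fixed $k$ occur, so the integration of (8) can start from $h=p^\nu$. The Sudakov factor is generated by the veto method [18], using the bound (16).

### 2.2 Generation of one event

The densities are required for $x>x_{min}$ and for scales up to $\mu_{max}$. Below, $R_1$ and $R_2$ are fresh random numbers, uniform in $[0,1]$.

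1. Draw $(b,x,\mathbf k)$ from $x\mathcal A_{0,b}$ and set $p=p_0$.
2. Generate a trial scale $q>q_0$ from $\ln^2(q/q_0)=\ln_+^2(p/q_0)-\epsilon^{-1}\ln R_1$.
3. For each grid scale between $p$ and $q$, enter the present state in $x\mathcal A$. Enter it also in $x\mathcal F$ if that scale has not been crossed before.
4. Set $1-z=(q_0/q)^{R_2}$ and draw a uniform azimuth.
5. Select the daughter flavour $a$ with probability $\epsilon(l)\,w_{ab}\Delta_{ns}/(2\epsilon)$, and move to $(a,zx,\mathbf k-\mathbf l,zq)$. If no flavour is selected, set $p=q$.
6. Stop if $x<x_{min}$ or $p/x>\mu_{max}/x_{min}$. Otherwise return to step 2.

The probabilities in step 5 sum to at most one by (16). The range of $\eta$ is at most $\Lambda=\ln[\mu_{max}/(q_0x_{min})]$, and the trial rate is at most $2\epsilon\Lambda$. An event therefore needs on average at most $1+2\epsilon\Lambda^2$ trials, and it serves all scales of both grids at once.
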